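# Coexisting population oscillations of periods two and four: a cusp as the organising mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a salmon-predator model have shown coexisting attractors of periods four and two, and both have been attributed to a degenerate Neimark-Sacker bifurcation. We give the nonlinear theory. Near a generic degenerate point every orbit of period two is unstable, so a further degeneracy, a cusp, is needed. Near the cusp we find exactly when the period-two orbit is stabilised by a Neimark-Sacker bifurcation, and a sharp condition for this bifurcation to be always subcritical. We prove coexistence in an explicit parameter region and show that the three-species model realises it. The stabilisation mechanism extends to longer even generation times.

## 1. Introduction

Sockeye salmon spawn once, mostly at the age of four, so a stock consists of four weakly mixing brood lines. In several lakes these lines differ persistently in size. This cyclic dominance has been explained by noise acting on a damped mode [3,4], and by a long-lived predator which induces a Neimark-Sacker (NS) bifurcation close to the 1:4 resonance [2].

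In the predator model, Guill, Reichardt, Drossel and Just [1] found numerical evidence for a longer sequence. The NS bifurcation is followed by locking at period four, by a flip, and by a subcritical NS bifurcation which turns the period-two orbit into a second attractor. They traced this to a point where all fourth roots of unity are multipliers, and derived from linear theory the order of the instabilities of the fixed point. They left open whether the period-two orbit becomes stable, which in their simulations happened for some parameters and not for others. We know of no later solution of this problem.

Roots of unity also govern semelparous Leslie models near extinction [5], where Diekmann and van Gils [6] replace the map over a life cycle by a cyclic differential equation. We use that idea at a positive equilibrium. Two of our findings have familiar analogues: quadratic terms destabilise symmetry-breaking branches [8], and secondary bifurcations restabilise branches in the Eckhaus problem [9].

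In this paper we show that the degenerate point of [1] is generically unable to produce a stable period-two orbit nearby. We identify the point which can, and prove the sequence of bifurcations and the coexistence there. Section 3 states the results and Section 4 proves them.

## 2. The model

During a season $0\le t\le T$ the fry $s$, zooplankton $z$ and predator $p$ obey [1,2]

$$
\dot s=\lambda g_{sz}-g_{ps}-d_ss,\qquad \dot z=z(1-z/K)-g_{sz},\qquad \dot p=\lambda g_{ps}-d_pp, \tag{1}
$$

$$
g_{sz}=\frac{a_{sz}zs}{1+c_ss+z},\qquad g_{ps}=\frac{a_{ps}sp}{1+c_pp+s}.
$$

A season starts with $s(0)=w$, $p(0)=p$ and $z(0)=K=K_0+\delta w/(\delta_0+w)$. Put $h_s(w,p)=\gamma s(T)$ and $h_p(w,p)=p(T)$. For generation time $k$ the yearly map $F$ on $\mathbb R^{k+2}$ is

$$
\begin{aligned}
&s_n=h_s(w_n,p_{n-1}),\qquad p_n=h_p(w_n,p_{n-1}),\\
&w_n=\epsilon_1s_{n-k+1}+(1-\epsilon_1-\epsilon_2)s_{n-k}+\epsilon_2s_{n-k-1}.
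\end{aligned}\tag{2}
$$

The salmon have $k=4$. Except in Theorem 5, $h_s$ and $h_p$ may be any smooth functions depending smoothly on parameters. Write

$$\alpha=\partial_wh_s,\qquad \beta=\partial_ph_s,\qquad \bar\alpha=\partial_wh_p,\qquad \rho=\partial_ph_p .$$

Our $\rho$ is the $\bar\beta$ of [1]. A *degenerate point* is a fixed point $(s^*,p^*)$ with

$$\epsilon_1=\epsilon_2=0,\qquad \alpha=1,\qquad \beta\bar\alpha=0,\qquad 0<\rho<1,$$

near which the biological sign conditions $\partial_ph_s\le0\le\partial_wh_p$ hold. Its multipliers are $0$, $\rho$ and the $k$-th roots of unity.

We call a degenerate point a *cusp* if three further conditions hold.

- **(C1)** At the point, $\partial_w^2h_s=0$ and $\partial_w^3h_s=-6c<0$.
- **(C2)** The functions $h_s,h_p$ depend on three parameters. When one of these, $\nu$, vanishes, either $h_p$ is independent of $w$ or $h_s$ is independent of $p$.
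- **(C3)** Let $(s_0,p_0)$ solve $\partial_w^2h_s=0$, $h_p=p_0$. It exists by the implicit function theorem. The quantities $\alpha-1$, $h_s-s_0$ and $-\beta\bar\alpha$, evaluated there, are local coordinates on the parameter space.

## 3. The bifurcations generating coexistence

The first result explains why we consider cusps.

**Theorem 1.** *Let $k$ be even and let a degenerate point have $\partial_w^2h_s\neq0$. For all nearby parameters, every orbit of minimal period two in a fixed neighbourhood of the point has a real multiplier greater than one.*

Near a cusp we introduce a small scale $\sigma>0$ by

$$
\alpha-1=\sigma^2a,\quad h_s(s_0,p_0)-s_0=\frac{\sigma^3b}{\sqrt c},\quad -\beta\bar\alpha=\sigma^2\kappa,\quad \epsilon_i=\sigma^2\hat\epsilon_i,
$$

with $\kappa>0$ and $\hat\epsilon_i\ge0$. We set $s=s_0+\sigma x/\sqrt c$. The normal form is

$$
\dot x_j=V_j(x)=b+(Lx)_j-x_j^3,\qquad j\in\mathbb Z_k. \tag{3}
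$$

Here $L$ is the real circulant matrix whose eigenvalue on the vector $(\zeta^j)$, $\zeta^k=1$, is

$$
\Lambda(\zeta)=a+\hat\epsilon_1(\zeta-1)+\hat\epsilon_2(\zeta^{-1}-1)-\frac{\kappa}{\zeta-\rho}.
$$

Let $S$ be the shift $(Sx)_j=x_{j+1}$.

**Proposition 2.** *On compact sets of $x$ and of the scaled parameters, and for small $\sigma$, the map $F$ has an attracting, locally invariant manifold of dimension $k$. On it*

$$F=S+O(\sigma),\qquad F^k=\mathrm{id}+\sigma^2V+O(\sigma^3),$$

*with any fixed number of derivatives. Hyperbolic equilibria of (3) give periodic orbits of $F$ with the same stability and the same minimal period as under $S$. Attracting hyperbolic $S$-invariant limit cycles give attracting invariant curves. Nondegenerate fold, period-doubling pitchfork and Hopf points give fold, flip and NS points of the same criticality, displaced by $O(\sigma)$.*

We state the results for (3), using the names that they have for $F$. By Proposition 2 they hold for $F$ when $\sigma$ is small, on bounded ranges of the scaled parameters and up to $O(\sigma)$ shifts of the thresholds.

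For $k=4$ write $\Lambda(i)=\mu+i\omega$, $\Lambda(-1)=\mu-\Delta$ and $\Lambda(1)=\mu-\Delta_0$. The control parameter is $\mu$, which differs from $a$ by a constant. With $\kappa'=\kappa/(1+\rho^2)$ and $\chi=(1-\rho)/(1+\rho)$,

$$
\omega=\hat\epsilon_1-\hat\epsilon_2+\kappa',\qquad
\Delta=\hat\epsilon_1+\hat\epsilon_2-\chi\kappa',\qquad
\Delta_0=\kappa'/\chi-\hat\epsilon_1-\hat\epsilon_2. \tag{4}
$$

The linear conditions (12) and (13) of [1] say precisely that $\Delta_0>\Delta>0$. We assume this, and also $\omega\ne0$. Define

$$
m_*^2=\frac{\min(\omega^2,\Delta\Delta_0)}{18\Delta},\qquad b_*=m_*(\Delta_0-2m_*^2),\qquad m_*>0 .
$$

For $|b|<b_*$ let $m_b$ be the unique solution of $b=m(\Delta_0-2m^2)$ with $|m|<m_*$.

**Theorem 3 (the period-two orbit).** *Let $k=4$.*

*(a) The period-two orbits are $x_j=m+(-1)^ju$ with $u\ne0$, where, in terms of $\tau=2u^2-\Delta$,*

$$
\mu=\tfrac12(3\Delta+\tau)+3m^2,\qquad b=m(\Delta_0+\tau-2m^2). \tag{5}
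$$

*Such an orbit is linearly stable if and only if*

$$
\tau>0\quad\text{and}\quad 36m^2u^2<\min\{\omega^2+\tau^2,\ (\Delta_0+\tau)(\Delta+\tau)\}. \tag{6}
$$

*(b) As $\mu$ increases, a period-two orbit becomes stable through a simple complex pair of eigenvalues, with no other critical eigenvalue, if and only if $|b|<b_*$. This happens at $\mu_2=3m_b^2+3\Delta/2$.*

*(c) If $\Delta_0\ge3\Delta$, this NS bifurcation is always subcritical. For every ratio $\Delta_0/\Delta\in(1,3)$ there are admissible parameters for which it is supercritical.*

Thus the stabilisation reported in [1] has an explicit threshold $b_*$. Its subcriticality can fail, and then a stable pair of invariant curves appears before the period-two orbit becomes stable.

**Theorem 4 (the sequence and coexistence).** *Let $k=4$ and*

$$
0<8\omega^2<\Delta^2,\qquad \Delta_0\ge3\Delta,\qquad |b|<b_*. \tag{7}
$$

*(a) The fixed point is stable for $\mu<\mu_1=3m_b^2$. At $\mu_1$ it undergoes a supercritical NS bifurcation.*

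*(b) At some $\mu_F\in[\Delta,13\Delta/12]$ a flip creates an unstable period-two orbit, which continues to all $\mu>\mu_F$.*

*(c) This orbit becomes stable in a subcritical NS bifurcation at $\mu_2=\mu_1+3\Delta/2$. If $|b|\le0.9\,b_*$, it is stable for all $\mu>\mu_2$.*

*(d) For every $\mu\ge3\Delta/2$ there is a stable period-four orbit, with two strong years followed by two weak years. In particular, the two attractors coexist beyond $\mu_2$.*

*(e) For $b=0$ there is an attracting invariant curve when $0<\mu<\mu_L=\sqrt8\,|\omega|$. At $\mu_L$ a fold creates a period-four orbit which is stable for all $\mu>\mu_L$.*

For $b=0$ the thresholds are $0<\mu_L<\Delta<3\Delta/2$, in the order seen in [1].

Region (7) is nonempty whenever $\rho>1/2$. Indeed, $\hat\epsilon_1=0$ and $\hat\epsilon_2=\kappa'$ give $\omega=0$ and $\Delta_0=\Delta/\chi>3\Delta>0$. A small change of $\hat\epsilon_2$ then gives (7) for small $b$.

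**Theorem 5 (the three-species model).** *For every $\lambda\in(0,1]$, model (1) has a cusp with $\rho>1/2$ in the limit $c_p\to\infty$, with $c_pp$ as predator variable. Hence, for $k=4$, it has coexisting attractors of periods two and four on a nonempty open set of positive parameters. The bifurcations of Theorem 4 occur along parameter curves on which $\delta$ increases.*

**Theorem 6 (other generation times).** *Let $k\ge4$ be even and $b=0$. Suppose that $\mu=\max_\zeta\operatorname{Re}\Lambda(\zeta)$ is attained only at one nonreal pair $\zeta,\bar\zeta$, with $\operatorname{Im}\Lambda(\zeta)\ne0$. Put $\Delta=\mu-\Lambda(-1)$.*

*The fixed point has a supercritical NS bifurcation at $\mu=0$. The period-two orbit $x_j=(-1)^j\sqrt{\mu-\Delta}$ becomes stable in a subcritical NS bifurcation at $\mu=3\Delta/2$ and is stable for all larger $\mu$. For large $\mu$, stable orbits of all periods dividing $k$ coexist.*

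## 4. Nonlinear stability analysis

### The generic degenerate point

*Proof of Theorem 1.* Consider a period-two orbit with salmon values $s_1,s_2$. Since $\rho^2\neq1$, the two predator equations determine $p_1,p_2$ smoothly. The remaining equations are

$$R(s_1,s_2)=R(s_2,s_1)=0,\qquad R(s_1,s_2)=h_s(w_1,p_2)-s_1 .$$

At the degenerate point, one of $\partial_wh_p$ and $\partial_ph_s$ vanishes. By the sign conditions it has a local extremum there, so its gradient vanishes too. The predator therefore enters $R$ only at third order, and

$$R=q(s_1-s^*)^2+O(3),\qquad q=\tfrac12\partial_w^2h_s\ne0 .$$

Put $s_{1,2}=s^*+m\pm u$. The half sum and half difference of the two equations are $R_+$ and $uR_-$, where $R_\pm$ are smooth and even in $u$. At the degenerate parameters,

$$R_+=q(m^2+u^2)+O(3),\qquad R_-=2qm+O(2).$$

At any solution with $u\ne0$, the Jacobian determinant of the two equations is $u^2W$, where

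$$
W=\partial_mR_+\,\frac{\partial_uR_-}{u}-\frac{\partial_uR_+}{u}\,\partial_mR_- .
$$

The function $W$ is smooth in $m$, $u$ and the parameters, and equals $-4q^2$ at the degenerate point. So $W<0$ in a full neighbourhood.

Now $\det(I-DF^2)$ is the Jacobian determinant of the system $z_1-F(z_2)$, $z_2-F(z_1)$. Eliminate the delayed coordinates and the predator by a Schur complement. Their block has determinant $1-\rho_1\rho_2>0$, where $\rho_i$ are the values of $\partial_ph_p$ on the orbit. Hence

$$\det(I-DF^2)=(1-\rho_1\rho_2)u^2W<0,$$

which forces a real eigenvalue greater than one. ∎

### Reduction at the cusp

*Proof of Proposition 2.* Put $p=p_0+\sigma\bar\alpha y/\sqrt c$. By (C2) and (C3), the coupling that is switched off at $\nu=0$ is of order $\sigma^2$ together with its derivatives, and the other coupling is nonzero. In both cases Taylor expansion gives

$$
\begin{aligned}
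x_n={}&x_{n-k}+\sigma^2\big[b+ax_{n-k}-x_{n-k}^3-\kappa y_{n-1}\\
&\quad+\hat\epsilon_1(x_{n-k+1}-x_{n-k})+\hat\epsilon_2(x_{n-k-1}-x_{n-k})\big]+O(\sigma^3),\\
y_n={}&\rho y_{n-1}+x_{n-k}+O(\sigma),
\end{aligned}
$$

with smooth remainders.

At $\sigma=0$ this map is linear. Its centre space consists of the $k$-periodic sequences $x$, with $y_{n-1}=\sum_{l\ge1}\rho^{l-1}x_{n-l}$. The other multipliers are $0$ and $\rho$. Cut off the perturbation outside a large ball. The centre manifold theorem [11] gives an attracting invariant graph, $O(\sigma)$-close to this space with any fixed number of derivatives.

Use the last $k$ salmon values as coordinates. In $k$ steps each is updated once. On the centre space the bracket equals $V_n(x)$, since $\sum_{l\ge1}\rho^{l-1}\zeta^{-l}=1/(\zeta-\rho)$. This proves the expansions.

Thus $(F^k-\mathrm{id})/\sigma^2$ is a smooth $O(\sigma)$ perturbation of $V$. Nondegenerate zeros and folds persist, and an eigenvalue $\Lambda$ of $DV$ gives a multiplier $1+\sigma^2(\Lambda+o(1))$. Local uniqueness and $F=S+O(\sigma)$ preserve the minimal period. The period-two equations keep their exact exchange symmetry, so their pitchfork persists and is a flip of $F$.

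At a Hopf point with Jacobian $J$ and frequency $\Omega$ we use the standard comparison of a map with a flow (cf. [12]). The critical multipliers $\xi_\pm$ of $F^k$ have small nonzero argument, so there is no strong resonance. The formula for the cubic NS coefficient [7, Ch. 5] contains the second and third derivatives of $F^k$ and the resolvents $(I-DF^k)^{-1}$ and $(\xi_+^2-DF^k)^{-1}$. To relative order $\sigma$, these are $\sigma^2$ times the derivatives of $V$, and $\sigma^{-2}(-J)^{-1}$ and $\sigma^{-2}(2i\Omega-J)^{-1}$. The coefficient is therefore $\sigma^2(\ell+O(\sigma))$, where $\ell$ is the Hopf coefficient.

Finally, $F^{kn}$ with $n=\lfloor\sigma^{-2}\rfloor$ is $C^1$-close to the time-one map of (3). An attracting hyperbolic cycle therefore continues to a locally unique attracting invariant curve [11]. If the cycle is $S$-invariant, uniqueness makes the curve $F$-invariant. ∎

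### The period-two orbit

For $k=4$ write $x=(X+\xi,\,Y+\eta,\,X-\xi,\,Y-\eta)$, and put $\bar\Delta=(\Delta_0+\Delta)/2$ and $d=(\Delta_0-\Delta)/2$. Then (3) becomes

$$
\begin{aligned}
\dot X&=b+(\mu-\bar\Delta-X^2-3\xi^2)X-dY, &\qquad \dot\xi&=(\mu-3X^2-\xi^2)\xi+\omega\eta,\\
\dot Y&=b+(\mu-\bar\Delta-Y^2-3\eta^2)Y-dX, &\qquad \dot\eta&=(\mu-3Y^2-\eta^2)\eta-\omega\xi .
\end{aligned}\tag{8}
$$

*Proof of Theorem 3(a,b).* On the plane $\xi=\eta=0$ put $X=m+u$ and $Y=m-u$. Then

$$\dot m=b+(\mu-\Delta_0)m-m^3-3mu^2,\qquad \dot u=u(\mu-\Delta-3m^2-u^2).$$

This gives (5). Set $G=6mu$, and note that $\tau=3(m^2+u^2)-\mu$ on (5). The Jacobian has an $(m,u)$ block $-M$ and a $(\xi,\eta)$ block $J_1$:

$$
M=\begin{pmatrix}\Delta_0+\tau&G\\G&\Delta+\tau\end{pmatrix},\qquad
J_1=\begin{pmatrix}-\tau-G&\omega\\-\omega&-\tau+G\end{pmatrix}.
$$

The matrix $M$ is symmetric, and $J_1$ has eigenvalues $-\tau\pm\sqrt{G^2-\omega^2}$. This proves (6).

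An imaginary pair with two stable eigenvalues occurs exactly when $\tau=0$ and $G^2=18\Delta m^2<\min(\omega^2,\Delta\Delta_0)$, that is, when $|m|<m_*$. The function $m(\Delta_0-2m^2)$ increases on this interval, so the condition is $|b|<b_*$. At fixed $b$, (5) gives

$$
\frac{d\mu}{d\tau}=\frac{\Delta_0+\tau-18m^2}{2(\Delta_0+\tau-6m^2)}. \tag{9}
$$

This is positive at the bifurcation. So the pair crosses transversally into the left half plane. ∎

We next compute the Hopf coefficient. The calculation uses only $3(m^2+u^2)=\mu$, so it also applies to the fixed point, with $u=0$ and $\tau=0$ in $M$ and $J_1$.

Let $\Omega^2=\omega^2-G^2$ and $e^{i\phi}=(G+i\Omega)/\omega$. Right and left eigenvectors of $J_1$ for $i\Omega$ are $(1,e^{i\phi})$ and $(1,-e^{i\phi})$. Write $(\xi,\eta)=Z(1,e^{i\phi})+\text{c.c.}$ On the centre manifold, $(X,Y)$ is displaced by $h|Z|^2+(h'Z^2+\text{c.c.})$ to second order. By (8),

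$$h=-6\tilde M^{-1}(X,Y)^T,\qquad h'=-3(\tilde M+2i\Omega)^{-1}(X,Ye^{2i\phi})^T,$$

where $\tilde M$ is $M$ in the coordinates $(X,Y)$. The coefficient of $Z^2\bar Z$ in $\dot Z$ is

$$
-3-6\,\frac{Xh_1-e^{2i\phi}Yh_2+Xh_1'-Yh_2'}{1-e^{2i\phi}} .
$$

Use $(1-e^{2i\phi})^{-1}=\frac12(1+i\cot\phi)$ and $\cot\phi=G/\Omega$. With $\mathbf n=(m,u)^T$ and $\mathbf n'=(u,m)^T$, the real part of this coefficient is

$$
\ell=-3+36\,\mathbf n^TM^{-1}\mathbf n+18\,\mathbf n'^T(M^2+4\Omega^2)^{-1}(M\mathbf n'+2G\mathbf n). \tag{10}
$$

The bifurcation is subcritical if $\ell>0$ and supercritical if $\ell<0$.

*Proof of Theorem 3(c).* Here $u^2=\Delta/2$. Put $r=\Delta_0/\Delta$ and $t=18m^2/\Delta_0\in[0,1)$, so that $\det M=\Delta\Delta_0(1-t)$. Direct multiplication gives

$$
36\,\mathbf n^TM^{-1}\mathbf n=\frac{18-10t}{1-t},\qquad
\mathbf g:=M\mathbf n'+2G\mathbf n=\big(u\Delta_0(1+t),\,10\Delta m\big)^T,
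$$

$$
(\operatorname{adj}M)\mathbf n'=\Delta\big(u(1-\tfrac{tr}3),\,m(r-3)\big)^T,\qquad
(\operatorname{adj}M)\mathbf g=\Delta\Delta_0\big(u(1-\tfrac{7t}3),\,m(7-3t)\big)^T .
$$

Since $\operatorname{adj}(M^2+4\Omega^2)=(\operatorname{adj}M)^2+4\Omega^2$, it follows that

$$
\ell=-3+\frac{18-10t}{1-t}+\frac{\Delta^3\Delta_0\,\Pi+72\,\Omega^2\,\mathbf n'^T\mathbf g}{\det(M^2+4\Omega^2)}, \tag{11}
$$

where

$$
\Pi=3(1-t)(3-7t)+t(r-3)\big[r(7-3t)-(3-7t)\big].
$$

Let $r\ge3$. The square bracket is positive, so $\Pi\ge-12(1-t)$. Moreover $\mathbf n'^T\mathbf g>0$, and $\det(M^2+4\Omega^2)\ge\Delta^2\Delta_0^2(1-t)^2$. The last term of (11) is therefore at least $-4/(1-t)$, and

$$\ell\ge\frac{11-7t}{1-t}>0 .$$

Let $1<r<3$. As $\Omega\to0$, the last term of (11) tends to $\Pi/[r(1-t)^2]$. At $t=1$ we have $\Pi=4(r-3)(r+1)<0$. So $\ell<0$ if $t$ is close to $1$ and $\Omega$ is then taken small.

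These values are admissible. In (4) take $\chi=1/r$ and $\hat\epsilon_1+\hat\epsilon_2=\kappa'$. Then $\Delta_0=r\Delta$ and $\Delta\Delta_0<4\kappa'^2/3$, while $\omega=2\hat\epsilon_1$ ranges over $[0,2\kappa']$. Thus $\omega^2=t\Delta\Delta_0+\Omega^2$ can be attained, and (5) supplies $b$. ∎

### The sequence and coexistence

*Proof of Theorem 4.* Under (7) we have $m_*^2=\omega^2/(18\Delta)<\Delta/144\le\Delta_0/432$.

*Parts (a)–(c).* For $\tau\ge-\Delta$, the function $m(\Delta_0+\tau-2m^2)$ increases on $|m|\le2m_*$. At $m=2m_*$ it is at least $\frac{35}{27}m_*\Delta_0>b_*$. So (5) has a unique solution $m(\tau)$ in this interval, and $|m(\tau)|$ is nonincreasing.

Since $18m^2<\Delta/2<\Delta_0+\tau$, (9) shows that $\mu$ increases with $\tau$. At $\tau=-\Delta$ the branch meets the fixed point, with $u^2$ growing linearly in $\mu-\mu_F$. Here

$$\mu_F=\Delta+3m(-\Delta)^2\le13\Delta/12 .$$

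For $\mu\le\mu_F<\Delta_0$, the fixed point $x_j=m$ is the unique solution of $b=(\Delta_0-\mu)m+m^3$. Its modulus is nondecreasing in $\mu$, so $m^2\le\Delta/36$. Its eigenvalues are $\mu-3m^2$ plus $\pm i\omega$, $-\Delta$ and $-\Delta_0$. Also

$$\frac{d}{d\mu}(\mu-3m^2)=1-\frac{6m^2}{\Delta_0-\mu+3m^2}>0 .$$

The complex pair therefore crosses transversally at $\mu_1=3m_b^2$, and the period-two eigenvalue crosses at $\mu_F$. At $\mu_1$, (10) gives

$$
\ell=-3+\frac{36m_b^2}{\Delta_0}+\frac{18m_b^2\Delta}{\Delta^2+4\omega^2}<-3+2+\tfrac14<0 .
$$

This proves (a) and (b). The first claim of (c) follows from Theorem 3.

If $|b|\le0.9\,b_*$, concavity of $m(\Delta_0-2m^2)$ on $m\ge0$ gives $|m_b|\le0.9\,m_*$. For $\tau>0$ we then have

$$G^2=18m^2(\Delta+\tau)\le0.81\,\omega^2+0.3\,|\omega|\tau<\omega^2+\tau^2 .$$

The other inequality in (6) is $18m^2<\Delta_0+\tau$, which was shown above.

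*Part (d).* For $\mu\ge3\Delta/2$ we have $|\omega|\le\mu/\sqrt{18}$ and $4m_*^2\le\mu/54$. Consider the box

$$|X|,|Y|\le2m_*,\qquad \xi,\eta>0,\qquad \xi^2,\eta^2\in[\tfrac{8}{15}\mu,\tfrac32\mu].$$

On it, $D_1=X^2+3\xi^2-\mu$ and $D_2=Y^2+3\eta^2-\mu$ are positive. Put

$$Q=\Delta\Delta_0+\bar\Delta(D_1+D_2)+D_1D_2 .$$

Fixed points of the map

$$
\begin{aligned}
X'&=b(\Delta+D_2)/Q, &\qquad \xi'&=(\mu-3X^2+\omega\eta/\xi)^{1/2},\\
Y'&=b(\Delta+D_1)/Q, &\qquad \eta'&=(\mu-3Y^2-\omega\xi/\eta)^{1/2}
\end{aligned}
$$

are equilibria of (8).

Since $Q\ge\frac12\Delta_0(\Delta+D_i)$, we have $|X'|,|Y'|\le2|b|/\Delta_0\le2m_*$. Both $|\omega\eta/\xi|$ and $|\omega\xi/\eta|$ are at most $\mu\sqrt{5/32}<2\mu/5$. Hence $\xi'^2$ and $\eta'^2$ lie in $[\frac{49}{90}\mu,\frac75\mu]$. The box maps into itself, and Brouwer's theorem gives an equilibrium.

This equilibrium has signs $(+,+,-,-)$, so its period is four. It satisfies

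$$|x_j|\ge\big(\sqrt{8/15}-\sqrt{1/54}\big)\sqrt\mu>\sqrt{\mu/3}.$$

The symmetric part of $L$ is at most $\mu$. So $L-3\operatorname{diag}(x_j^2)$ has a negative definite symmetric part, and the equilibrium is stable.

*Part (e).* For $b=0$ the plane $X=Y=0$ is invariant and carries the classical 1:4 resonance equation [7, Ch. 9]. With $\xi+i\eta=\sqrt N e^{i\psi}$,

$$\dot N=2\mu N-\tfrac12N^2(3+\cos4\psi),\qquad \dot\psi=-\omega+\tfrac14N\sin4\psi .$$

Nonzero equilibria satisfy $N^2-3\mu N+2(\mu^2+\omega^2)=0$, so

$$N_\pm=\tfrac12\big(3\mu\pm\sqrt{\mu^2-8\omega^2}\big).$$

Each root gives one orbit of period four. The trace is $2\mu-3N<0$ and the determinant is $2N(2N-3\mu)$. Thus a nondegenerate fold occurs at $\mu_L$, and $N_+$ is stable within the plane.

For $0<\mu<\mu_L$, the annulus $\mu\le N\le2\mu$ is forward invariant, contains no equilibrium, and has negative divergence in $(\xi,\eta)$. By the Poincaré–Bendixson and Dulac theorems it contains a unique limit cycle. The cycle is hyperbolic and attracting within the plane, and it is $S$-invariant by uniqueness.

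The transverse linearisation satisfies

$$\tfrac12\tfrac{d}{dt}(X^2+Y^2)\le\big(\mu-\Delta-3\min(\xi^2,\eta^2)\big)(X^2+Y^2).$$

The factor is negative for $\mu\le\mu_L<\Delta$, which covers the cycle and the fold. At $N_+$,

$$\min(\xi^2,\eta^2)=\tfrac12\big(N-\sqrt{N(2\mu-N)}\big).$$

This exceeds $\mu/4$ because $N\ge3\mu/2$, which settles $\mu\le4\Delta$. For larger $\mu$ we have $\mu\ge3|\omega|$, so $N\ge5\mu/3$ and the minimum exceeds $\mu/3$. The factor is again negative. ∎

### The three-species model

*Proof of Theorem 5.* Put $P=c_pp$ and $\nu=a_{ps}/c_p$. The predation term in $\dot s$ becomes $\nu sP/(1+P+s)$, and

$$\dot P=P\Big(\frac{\lambda a_{ps}s}{1+P+s}-d_p\Big).$$

The system is smooth at $\nu=0$, where $h_s$ is independent of $P$. This is (C2).

Choose $d_s=K_0=\delta_0=1$, $c_s=e^{T/2}$ and $\delta=\theta/T$. At $\nu=0$,

$$h_s=\gamma w\exp(-T+\lambda a_{sz}\Gamma),\qquad \Gamma=\int_0^T\frac{z\,dt}{1+c_ss+z}.$$

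For $a_{sz}=0$ we have $z=K$ and $s=we^{-t}$, so

$$
\Gamma=\frac{K}{1+K}\log\frac{(1+K)e^T+c_sw}{1+K+c_sw}
=\frac T4+\frac{\log2}2-\frac v2+\frac\theta8\,\frac{e^v}{1+e^v}+O(T^{-1}),
$$

where $v=\log w$. The expansion holds with all derivatives on compact sets of $(v,\theta)$.

Without the error term, the point $(v,\theta)=(0,16)$ has

$$\Gamma_v=\Gamma_{vv}=0,\qquad \Gamma_{vvv}=-\tfrac14,\qquad \Gamma_{v\theta}=\tfrac1{32}.$$

By the implicit function theorem, a point with $\Gamma_v=\Gamma_{vv}=0$, $\Gamma_{vvv}<0$ and $\Gamma_{v\theta}>0$ exists for a fixed large $T$ and all small $a_{sz}\ge0$. Call its biomass $s^*$, and choose $\gamma$ so that $h_s(s^*)=s^*$. Then $\alpha=1$, and (C1) holds for $a_{sz}>0$.

For the predator, first let $a_{sz}=0$ and take $a_{ps}=1/T$. By the intermediate value theorem there is a $d_p>0$ for which $P(0)=P(T)=1$ when $w=s^*$. The multiplier is

$$\rho=\exp\Big(-\int_0^T\frac{\lambda a_{ps}sP}{(1+P+s)^2}\,dt\Big)\in[e^{-1/4},1).$$

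Since $\partial s(t)/\partial w>0$, we have $\bar\alpha>0$. Also

$$\partial_\nu\log h_s\big|_{\nu=0}=-\int_0^T\frac{P\,dt}{1+P+s},$$

which has a negative derivative with respect to $P(0)$. Hence $\partial_\nu(-\beta\bar\alpha)>0$. The fixed point, these strict inequalities and $\rho>1/2$ persist for small $a_{sz}>0$.

Finally, at the cusp the derivative of $(h_s-s_0,\ \alpha-1)$ with respect to $(\log\gamma,\theta)$ is

$$
\begin{pmatrix}s^*&s^*\lambda a_{sz}\Gamma_\theta\\ 1&\lambda a_{sz}(\Gamma_\theta+\Gamma_{v\theta})\end{pmatrix}.
$$

Its determinant is $s^*\lambda a_{sz}\Gamma_{v\theta}>0$. Since $\beta\bar\alpha$ vanishes identically at $\nu=0$, this proves (C3). It also shows that $\alpha$ increases with $\delta$ when $b$ and $\kappa$ are held fixed.

Now choose scaled parameters in (7), take $\sigma$ small, and apply Proposition 2 and Theorem 4. Then $\nu>0$, so $c_p$ is finite. The two attractors are hyperbolic and persist under small changes of all parameters. ∎

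### Other generation times

*Proof of Theorem 6.* At $x=0$ there are no quadratic terms, and the cubic term gives $\ell=-3$.

At $x_j=(-1)^ju$ with $u^2=\mu-\Delta$, the Jacobian is $L-3u^2$. The largest real part of its eigenvalues is $3\Delta-2\mu$, which gives the threshold.

Let $\Omega=\operatorname{Im}\Lambda(\zeta)$ and $\Lambda'=\Lambda(-\zeta^2)-3u^2$. At the threshold $\operatorname{Re}\Lambda'\le0$ and $\Lambda'\neq2i\Omega$. The critical mode $Z\zeta^j+\text{c.c.}$ forces the second-order terms

$$-\frac3u|Z|^2(-1)^j\qquad\text{and}\qquad -\frac{3uZ^2}{2i\Omega-\Lambda'}(-\zeta^2)^j+\text{c.c.}$$

Each feeds back with the factor $-6u(-1)^j$. Hence

$$\ell=-3+18+18u^2\operatorname{Re}\frac1{2i\Omega-\Lambda'}\ge15 .$$

The last assertion follows from the weak-coupling argument of MacKay and Sepulchre [10]. After scaling $x$ by $\sqrt\mu$ and time by $\mu$, (3) becomes $\dot x_j=x_j-x_j^3+O(\mu^{-1})$. All $2^k$ sinks $x_j=\pm1$ persist for large $\mu$, with their periods under $S$. ∎

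## 5. Conclusions

The linear degeneracy found in [1] fixes the order in which the fixed point becomes unstable, but a stable period-two orbit near it also requires the recruitment function to have vanishing curvature. At the resulting cusp, stabilisation by an NS bifurcation is decided by $|b|<b_*$, and $\Delta_0\ge3\Delta$ is the sharp condition guaranteeing subcriticality. In region (7) the two NS bifurcations are separated by $3\Delta/2$, whatever the asymmetry $b$, and a stable period-four orbit is already present when the period-two orbit becomes stable.

The results are local. They do not cover the particular parameter values simulated in [1], which lie at a finite distance from the degenerate point, so Theorem 1 does not conflict with those simulations. The parameters in Theorem 5 were chosen to permit a proof and are not fitted to a lake. Along the curves in that theorem, $\gamma$ and $c_p$ are adjusted together with $\delta$. We have not analysed the narrow overlap of quasiperiodic and locked motion reported in [1].

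## References

[1] C. Guill, B. Reichardt, B. Drossel, W. Just, Coexisting patterns of population oscillations: the degenerate Neimark Sacker bifurcation as a generic mechanism, arXiv:1007.4981.

[2] C. Guill, B. Drossel, W. Just, E. Carmack, A three-species model explaining cyclic dominance of pacific salmon, arXiv:1006.2923.

[3] R. A. Myers, G. Mertz, J. M. Bridson, M. J. Bradford, Can. J. Fish. Aquat. Sci. 55 (1998) 2355.

[4] J. W. White, L. W. Botsford, A. Hastings, M. D. Holland, Ecol. Monogr. 84 (2014) 69.

[5] J. M. Cushing, Math. Biosci. Eng. 3 (2006) 17.

[6] O. Diekmann, S. A. van Gils, SIAM J. Appl. Dyn. Syst. 8 (2009) 1160.

[7] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed., Springer, 2004.

[8] E. Ihrig, M. Golubitsky, Physica D 13 (1984) 1.

[9] L. S. Tuckerman, D. Barkley, Physica D 46 (1990) 57.

[10] R. S. MacKay, J.-A. Sepulchre, Physica D 82 (1995) 243.

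[11] M. W. Hirsch, C. C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583, Springer, 1977.

[12] J. Hofbauer, G. Iooss, Monatsh. Math. 98 (1984) 99.
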